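\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\wh}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sums of translates and the logarithmic integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a form of Wiener's closure theorem in which every
coefficient equals one. Let $f$ be a real Schwartz function on the
line with $|\wh f|$ nondecreasing on some interval
$[0,\varepsilon]$. The finite sums $\sum_k f(x-x_k)$ are dense in
$L^p(\R)$, $1<p<\infty$, if and only if the translates of $f$ span a
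dense subspace and
\[
  \int_0^\varepsilon\log|\wh f(\xi)|\,d\xi=-\infty .
\]
The same criterion holds in $C_0(\R)$ and in the mean-zero subspace
of $L^1(\R)$.

For Schwartz functions on $\R^d$ which are $O(\exp(-c|x|^a))$ with
$a>1/2$, no monotonicity is needed. The sums of translates are dense
in $L^2(\R^d)$ if and only if $\wh f\neq0$ almost everywhere and all
moments of $f$ vanish. The exponent $1/2$ is sharp in every
dimension, and on the line the endpoint is included.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Borodin and Konyagin it has been known that the
sums of translates of one function can be dense in $L^2(\R)$. We
study which functions have this property. Under a regularity
assumption, exactly one condition has to be added to Wiener's: the
logarithmic integral of the Fourier transform must diverge at the
origin.

\subsection{Sums of translates and Wiener's theorem}

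All approximation statements concern spaces of real functions. For
$f\in L^1(\R^d)$, put
$\wh f(\xi)=\int f(x)e^{-i\langle x,\xi\rangle}\,dx$. Let $V(f)$ be
the real linear span of the translates of $f$, and let
\[
  \Sigma(f):=\Bigl\{\sum_{k=1}^N f(\,\cdot-x_k):
  N\geq1,\ x_1,\dots,x_N\in\R^d\Bigr\}.
\]
Thus $\Sigma(f)$ consists of the functions $f*\mu$, where $\mu$ is a
nonempty finite sum of unit point masses. We call such a $\mu$ a
\emph{counting measure}. We write $L^1_0$ for the space of integrable
functions with integral zero, and
\[
  \|g\|_*:=\|g\|_1+\|g\|_\infty .
\]
This norm dominates every $L^p$-norm.

By Wiener's theorems, $V(f)$ is dense in $L^2$ if and only if
$\wh f\ne0$ almost everywhere, and it is a dense subspace of $L^1_0$
if and only if the zero set of $\wh f$ is $\{0\}$; see \cite{Wie32}
and \cite[Chapter~7]{Rud62}. In the latter case, if $f\in C_0$, then
$V(f)$ is also dense in $C_0$ and in $L^p$ for $1<p<\infty$.

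For $\Sigma(f)$, even the approximation of the zero function is a
problem. The outermost translate has coefficient one, and the
translates available to cancel it all lie on one side of it and
carry the same sign.

\subsection{Known constructions and the characterization problem}

Approximation by unweighted sums goes back to Korevaar's theorem on
the fields of unit charges \cite{Kor64}. The general problem is to
find necessary or sufficient conditions for a subset of a Banach
space to generate a dense additive semigroup. It is surveyed by
Borodin and Shklyaev \cite{BS23}, with sums of translates as one of
the main cases. On the circle, Borodin gave sufficient conditions in
terms of Fourier coefficients \cite{Bor17}.

On the line, Borodin and Konyagin \cite{BK18} constructed
trigonometric polynomials with positive integer coefficients which
tend to zero almost everywhere. They deduced that there is an $f$ for
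which $\Sigma(f)$ is dense in $C_0(\R)$ and in $L^p(\R)$,
$2\le p<\infty$; see \cite{Bor18} for sequence spaces. The recent
preprint \cite{UV26} obtains locally uniform convergence away from
the origin, and with it a function $f\in L^1(\R)$ which works for all
$1<p<\infty$.

These are existence theorems. To our knowledge, no necessary and
sufficient condition on $f$ was known on the line. Deep zeros of
$\wh f$ have been used before for completeness of discrete translates
with arbitrary coefficients \cite{AO96,OU16}. Our results determine
the depth which is required when all coefficients equal one.

\subsection{The logarithmic integral and the main result}

We call $f:\R\to\R$ \emph{admissible} if $f$, $x^2f$ and the
distributional derivatives $f'$, $f''$ belong to $L^1(\R)$. Set
\[
  m_f(r):=\max_{|\xi|\le r}|\wh f(\xi)| .
\]

\begin{theorem}[The logarithmic integral criterion]\label{thm:main}
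Let $f$ be admissible.
\begin{enumerate}
\item If $\int_0^1\log m_f(r)\,dr=-\infty$, then $\Sigma(f)$ is dense
in $V(f)$ for the norm $\|\cdot\|_*$.
\item If $\log|\wh f|$ is integrable near the origin, then there is
$c>0$ such that $\|g\|_p\ge c$ for all $g\in\Sigma(f)$ and
$1\le p\le\infty$.
\end{enumerate}
Consequently, suppose that $|\wh f|$ is nondecreasing on
$[0,\varepsilon]$ and that $f\in X$, where $X$ is $L^1_0(\R)$,
$C_0(\R)$ or $L^p(\R)$ with $1<p<\infty$. Then $\Sigma(f)$ is dense
in $X$ if and only if $V(f)$ is dense in $X$ and
\[
  \int_0^\varepsilon\log|\wh f(\xi)|\,d\xi=-\infty .
\]
\end{theorem}

Part~(1) is proved in Section~\ref{sec:line} and part~(2) in
Section~\ref{sec:obstruction}. The last assertion follows because
$m_f=|\wh f|$ on $[0,\varepsilon]$.

The condition resembles the Szeg\H{o}--Krein condition for
completeness of the translates over a half-line. There the
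logarithmic integral may diverge anywhere, including at infinity.
Here positivity of the coefficients makes divergence away from the
origin useless. Part~(2) applies, for instance, to every Hermite
function.

\subsection{Vanishing moments in every dimension}

For rapidly decreasing functions the criterion can be read off from
the moments, without any monotonicity assumption.

\begin{theorem}[The moment criterion]\label{thm:moments}
Let $f$ be a real Schwartz function on $\R^d$ such that
\begin{equation}\label{eq:decay}
  |f(x)|\le C\exp(-c|x|^a)
\end{equation}
for some $c,C>0$, where $a\ge1/2$ if $d=1$ and $a>1/2$ if $d\ge2$.
The following are equivalent:
\begin{enumerate}
\item $\int x^\alpha f(x)\,dx=0$ for every multi-index $\alpha$;
\item $\Sigma(f)$ is dense in $V(f)$ for the norm $\|\cdot\|_*$;
\item $\inf_{g\in\Sigma(f)}\|g\|_p=0$ for some $p\in[1,2]$.
\end{enumerate}
In particular, $\Sigma(f)$ is dense in $L^2(\R^d)$ if and only if all
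moments of $f$ vanish and $\wh f\neq0$ almost everywhere.
\end{theorem}

This is proved in Section~\ref{sec:higher}. The threshold $1/2$
appears already in an elementary family.

\begin{corollary}[Examples and sharpness]\label{cor:examples}
\leavevmode
\begin{enumerate}
\item For $0<a<1$, let $f_a(x):=\Re\exp(-(1-ix)^a)$, and let $X$ be
any of the spaces in Theorem~\ref{thm:main}. Then $\Sigma(f_a)$ is
dense in $X$ if and only if $a\ge1/2$.
\item Theorem~\ref{thm:moments} fails for every $0<a<1/2$ and every
$d\geq1$.
\item If $\wh f(\xi)=\exp(-|\xi|^2-|\xi|^{-2})$, then $\Sigma(f)$ is
dense in $L^1_0(\R^d)$, in $C_0(\R^d)$ and in $L^p(\R^d)$ for
$1<p<\infty$.
\end{enumerate}
\end{corollary}

For slowly decaying functions with oscillating $|\wh f|$, the two
parts of Theorem~\ref{thm:main} leave a gap, which we do not close.

\subsection{Proof ideas and organization}

To approximate $f*h$, we construct a compactly supported function
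$W\geq0$ for which $f*W$ is small, although $W$ is very large except
in a thin layer at the boundary of its support. Then $W+h$ is a
positive perturbation of $W$, and its size allows it to be replaced
by unit masses with a small error. On the line, $W$ is built from a
convolution exponential. Each dyadic frequency scale contributes to
the steepness of $W$ at the boundary, and the contributions have
infinite sum exactly when the logarithmic integral diverges.

For the converse, we use that the Laplace transform $M$ of a
positive measure satisfies $|M(s)|\le M(\Re s)$. Together with
Levinson's theorem, this replaces all information about $\wh f$ away
from the origin.

Section~\ref{sec:obstruction} proves the lower bounds.
Sections~\ref{sec:line} and~\ref{sec:higher} contain the
constructions on the line and in higher dimensions.
Section~\ref{sec:examples} proves Corollary~\ref{cor:examples}.
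The positive constants $c,C$ may change from line to line.

\section{The obstruction}\label{sec:obstruction}

\subsection{A local lower bound for exponential sums}

We use the log--log theorem of Levinson \cite{Lev40}; see also
\cite[Chapter~VII]{Koo88}.

\begin{theorem}[Levinson]\label{thm:levinson}
Let $H:(0,\varepsilon)\to[e,\infty)$ be decreasing, with
$\int_0^\varepsilon\log\log H<\infty$. The holomorphic functions
$\Psi$ on the square $|\Re s|,|\Im s|<\varepsilon$ which satisfy
$|\Psi(s)|\le H(|\Re s|)$ for $\Re s\ne0$ form a locally bounded
family.
\end{theorem}

Let $0\le\varphi\le1$ and $\log\varphi\in L^1(\R)$. The outer function
\[
  O_\varphi(s):=\exp\Bigl(\frac1\pi\int_\R
  \frac{\log\varphi(\xi)}{s-i\xi}\,d\xi\Bigr),\qquad\Re s>0,
\]
satisfies $|O_\varphi|\le1$ and
\begin{equation}\label{eq:outer}
  |O_\varphi(\sigma)|\ge
  \exp\bigl(-\|\log\varphi\|_1/(\pi\sigma)\bigr)\qquad(\sigma>0).
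\end{equation}
Its boundary values are $O_\varphi(i\xi)=\varphi(\xi)e^{-iv(\xi)}$,
where $v$ is the Hilbert transform of $\log\varphi$. We write
$\mathcal F^{-1}$ for the inverse Fourier transform.

\begin{proposition}\label{prop:lower}
Let $\varphi$ be as above, and let $\chi$ be a bounded measurable
function with compact support which equals one on
$(-\varepsilon,\varepsilon)$. There is $c>0$ such that
\[
  \bigl\|\mathcal F^{-1}\bigl(\chi\,O_\varphi(i\,\cdot)\,
  \wh\mu\bigr)\bigr\|_\infty\ge c
\]
for every counting measure $\mu$ on $\R$. In particular,
$\int_{-\varepsilon}^{\varepsilon}\varphi|\wh\mu|$ is bounded away
from zero.
\end{proposition}

\begin{proof}
Suppose that the norms $\delta_n$ corresponding to counting measures
$\mu_n$ tend to zero. We may assume that $\delta_n\le1$ and, after a
translation, that the leftmost atom of $\mu_n$ is at the origin. Put
\[
  M_n(s):=\int e^{-st}\,d\mu_n(t),\qquad
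  \Omega(s):=\frac{O_\varphi(s)}{(1+s)^2}.
\]
On $(0,\infty)$ the function $M_n$ is nonincreasing and at least one.
Moreover, $|M_n(s)|\le M_n(\Re s)$.

The product $\Omega M_n$ belongs to $H^2$ of the right half-plane and
has integrable boundary values. By the Paley--Wiener theorem, it is
the Laplace transform of a bounded function $w_n$ which vanishes on
$(-\infty,0)$. Let $u_n:=\mathcal F^{-1}(\chi\wh w_n)$. Since
$(1+s)^{-2}$ is the Laplace transform of a probability density,
$\|u_n\|_\infty\le\delta_n$.

The Carleman transform
\[
  \Phi_n(s):=\frac1{2\pi}\int_\R
  \frac{(1-\chi(\xi))\wh w_n(\xi)}{s-i\xi}\,d\xi
\]
is holomorphic in the strip $|\Im s|<\varepsilon$. By Fubini's
theorem,
\[
  \Phi_n(s)=
  \begin{cases}
  \Omega(s)M_n(s)-\int_0^\infty u_n(t)e^{-st}\,dt,&\Re s>0,\\[2pt]
  \int_{-\infty}^0u_n(t)e^{-st}\,dt,&\Re s<0.
  \end{cases}
\]
Both integrals are bounded by $\delta_n/|\Re s|$.

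Set $A_n:=1+\max_{[0,\varepsilon/2]}|\Phi_n|$. For
$0<\sigma\le\varepsilon/2$, the bound \eqref{eq:outer} gives
\[
  M_n(\sigma)\le\frac{A_n+1/\sigma}{|\Omega(\sigma)|}
  \le A_ne^{C/\sigma},
\]
with $C$ independent of $n$. By monotonicity, the same estimate holds
for $0<\sigma<\varepsilon$ after doubling $C$. Since
$|M_n(s)|\le M_n(\Re s)$, it follows that
\[
  |\Phi_n(s)|\le A_ne^{C/|\Re s|}
\]
on the square $|\Re s|,|\Im s|<\varepsilon$.

By Theorem~\ref{thm:levinson}, the functions $\Phi_n/A_n$ are locally
bounded on this square. They tend to zero on its left half, and hence
locally uniformly on the whole square. Thus $(A_n-1)/A_n\to0$, so
$A_n\to1$ and $\Phi_n(\varepsilon/2)\to0$. This contradicts
\[
  |\Phi_n(\varepsilon/2)|\ge
  |\Omega(\varepsilon/2)|-2\delta_n/\varepsilon .
\]
The last assertion follows by taking
$\chi=\mathbf 1_{(-\varepsilon,\varepsilon)}$.
\end{proof}

\subsection{Division by the Fourier transform}

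To reach every $p$, we divide an outer function by $\wh f$ in the
Wiener algebra. The estimate we need is a simple instance of the
regularity of outer functions with smooth modulus, as in \cite{HS70}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
After multiplying $f$ by a constant, assume that $|\wh f|\le1$. Let
$\log|\wh f|$ be integrable on $J=[-2\varepsilon,2\varepsilon]$, and
put
\[
  \varphi(\xi):=\min\{1,|\wh f(\xi)|+\operatorname{dist}(\xi,J)\}.
\]
Then $\log\varphi\in L^1(\R)$, and $\varphi$ is $\ell$-Lipschitz for
some $\ell\ge1$. Choose a smooth $\chi$ with values in $[0,1]$,
supported in $J$ and equal to one on $(-\varepsilon,\varepsilon)$.
With $v$ the Hilbert transform of $\log\varphi$, define
\[
  \psi:=\chi\varphi\,\overline{\wh f},\qquad q:=\psi e^{-3iv},
\]
where $q=0$ at the zeros of $\varphi$. The function $\psi$ is
Lipschitz, $|\psi|\le\varphi^2$, and
\begin{equation}\label{eq:division}
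  q\wh f=\chi\,O_{\varphi^3}(i\,\cdot).
\end{equation}

We claim that $q$ is H\"older continuous of order $3/4$. Fix $\xi$
and $0<|h|\le1$, and let $t:=\varphi(\xi)$. If $|h|\ge t/(8\ell)$,
then $|q(\xi)|$ and $|q(\xi+h)|$ are at most $Ch^2$.

Suppose that $|h|<t/(8\ell)$. Let $\vartheta$ be the trapezoidal
cutoff which equals one within distance $t/(4\ell)$ of $\xi$ and
vanishes beyond distance $t/(2\ell)$. On its support
$\varphi\ge t/2$, so $\vartheta\log\varphi$ has Lipschitz constant at
most $Ct^{-2}$. It is supported in an interval of length at most one.
By Privalov's theorem, the Hilbert transform is bounded for the
H\"older seminorm of order $3/4$, so the transform of
$\vartheta\log\varphi$ has seminorm at most $Ct^{-2}$. The transform
of $(1-\vartheta)\log\varphi$ has derivative at most
$Ct^{-2}\|\log\varphi\|_1$ within distance $t/(8\ell)$ of $\xi$.
Hence $|v(\xi+h)-v(\xi)|\le Ct^{-2}|h|^{3/4}$, and
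\[
  |q(\xi+h)-q(\xi)|\le C|h|+3t^2|v(\xi+h)-v(\xi)|\le C|h|^{3/4}.
\]

By Bernstein's theorem, a compactly supported function which is
H\"older continuous of order greater than $1/2$ is the Fourier
transform of an integrable function. Thus $q=\wh k$ with
$k\in L^1\cap L^\infty$. For every counting measure $\mu$,
Proposition~\ref{prop:lower} and \eqref{eq:division} give
\[
  c\le\|k*f*\mu\|_\infty\le\|k\|_*\|f*\mu\|_p .\qedhere
\]
\end{proof}

\subsection{Restriction to lines}

\begin{corollary}\label{cor:lines}
Let $1\le p\le2$ and $f\in L^1(\R^d)\cap L^p(\R^d)$. Suppose that
$r\mapsto\log|\wh f(r\theta)|$ is integrable near $r=0$ for a set of
directions $\theta$ of positive measure. Then
$\inf_{g\in\Sigma(f)}\|g\|_p>0$.
\end{corollary}

\begin{proof}
If $\|f*\mu_n\|_p\to0$, the Hausdorff--Young inequality gives
$\int_{|\xi|<1}|\wh f\,\wh\mu_n|\to0$. After passing to a
subsequence,
\[
  \int_{-1}^1|r|^{d-1}|\wh f(r\theta)|\,|\wh\mu_n(r\theta)|\,dr
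  \longrightarrow0
\]
for almost every $\theta$. Choose such a $\theta$ in the given set.
The function $r\mapsto\wh\mu_n(r\theta)$ is the Fourier transform of
a counting measure on $\R$. This contradicts
Proposition~\ref{prop:lower}, applied with
$\varphi(r)=\min\{1,|r|^{d-1}|\wh f(r\theta)|\}$ near the origin and
$\varphi=1$ elsewhere.
\end{proof}

\section{The construction on the line}\label{sec:line}

\subsection{Measures with a steep edge}

\begin{lemma}\label{lem:steep}
Let $0\le U_1\le U_2\le\dots\le\infty$ satisfy
$\sum_i2^{-i}U_i=\infty$. For every $B\ge1$ there are $L\ge B$ and a
finite positive measure $\nu$ on $[0,\infty)$, with smooth Fourier
transform, such that:
\begin{enumerate}
\item $|\wh\nu(\xi)|\le1$ for $|\xi|\ge1$, and
$|\wh\nu(\xi)|\le e^{U_i}$ for $|\xi|\ge2^{-i}$;
\item $|\wh\nu\,'(\xi)|\le20B\,|\wh\nu(\xi)|/\xi^2$ for $\xi\ne0$;
\item $\nu((L,\infty))\le1$;
\item $\nu([0,t])\ge cB^8\min\{t^{12},t^4\}$ for $0\le t\le L$, where
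$c$ is absolute.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $U_0:=0$ and $a_j:=\min\{(U_j-U_{j-1})/3,\,2^j\}$, with
$a_j:=2^j$ if $U_j=\infty$. Let $b_j:=2^{-j}a_j\in[0,1]$. Then
\[
  3(a_1+\dots+a_i)\le U_i,\qquad\sum_jb_j=\infty .
\]
Indeed, if all $U_j$ are finite, then
$\sum_j2^{-j}(U_j-U_{j-1})=\frac12\sum_i2^{-i}U_i$, and truncating the
terms of a nonnegative divergent series at one preserves divergence.

Let $n\ge1$ be the first index for which
$\sum_{j=1}^n(b_j-B2^{-j/2})\ge0$. Its minimality gives
\begin{equation}\label{eq:tails}
  \sum_{j=i}^nb_j\ge B2^{-i/2}\quad(1\le i\le n),
  \qquad\sum_{j=1}^nb_j\le4B .
\end{equation}
Set $A:=a_1+\dots+a_n$ and $L:=20\cdot2^nA$. Since
$A\ge a_n\ge B2^{n/2}$,
\begin{equation}\label{eq:L}
  B\le L\le20A^3/B^2 .
\end{equation}

Define
\[
  k(t):=\mathbf 1_{[0,\infty)}(t)\sum_{j=1}^n
  b_j(1+2^{1-j}t)e^{-2^{-j}t},
  \qquad
  \nu:=\delta_0+\sum_{l\ge1}\frac{k^{*l}}{l!}.
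\]
For $\Re s>-2^{-n}$,
\[
  \int e^{-st}\,d\nu(t)=\exp\Bigl(\sum_{j=1}^na_jK(2^js)\Bigr),
  \qquad K(s):=\frac1{1+s}+\frac2{(1+s)^2}.
\]
The kernel is chosen so that
\[
  \Re K(i\xi)=\frac{3-\xi^2}{(1+\xi^2)^2}
  \le3\cdot\mathbf 1_{(-2,2)}(\xi).
\]
If $|\xi|\ge2^{-i}$, then $|2^j\xi|<2$ only for $j\le i$. This
proves~(1). Since $|K'(i\xi)|\le5/\xi^2$, assertion~(2) follows from
\eqref{eq:tails}. Moreover, $K\le10$ on $[-1/2,0]$, so taking
$s=-2^{-n-1}$ gives
\[
  \nu((L,\infty))\le\exp(-2^{-n-1}L+10A)=1 .
\]

It remains to prove~(4). Write $\kappa(t):=\int_0^tk$. If $t\le2^n$,
let $i\ge1$ be the least integer with $t\le2^i$. By
\eqref{eq:tails}, $k\ge e^{-1}B2^{-i/2}$ on $[0,t]$, and so
$\kappa(t)\ge cB\min\{t,t^{1/2}\}$. If $2^n\le t\le L$, then
\[
  \kappa(t)\ge\sum_{j=1}^nb_j\int_0^{2^j}e^{-2^{-j}s}\,ds
  \ge\frac A2\ge cB^{2/3}t^{1/3}
\]
by \eqref{eq:L}. Thus $\kappa(t)\ge cB^{2/3}\min\{t,t^{1/3}\}$ on
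$[0,L]$. The term $l=12$ in the definition of $\nu$ gives
$\nu([0,t])\ge\kappa(t/12)^{12}/12!$, which proves~(4).
\end{proof}

\subsection{The windows}

Given $\nu$ and $L$ as in Lemma~\ref{lem:steep}, put
\[
  \omega(t):=\frac{\mathbf 1_{[0,L]}(t)}{(1+t)^2},\qquad
  w:=(\nu|_{[0,L]})*\omega,\qquad
  W_B(x):=\frac{w(L+x)+w(L-x)}{B^2}.
\]
The function $W_B$ is bounded, nonnegative and supported in $[-L,L]$.
For $0\le t\le L$ we have $w(t)\ge\nu([0,t])/(1+t)^2$. Hence
\begin{equation}\label{eq:window}
  W_B(x)\ge cB^6\min\{(L-|x|)^{12},(L-|x|)^2\}\qquad(|x|\le L).
\end{equation}

\begin{lemma}\label{lem:small}
Let $f\neq0$ satisfy the assumptions of Theorem~\ref{thm:main}(1),
with $\|f\|_1\le1$. Put
\[
  m_i:=m_f(2^{1-i}),\qquad U_i:=\tfrac16\log(1/m_i).
\]
Then Lemma~\ref{lem:steep} applies, and $\|f*W_B\|_*\le C/B$ with $C$
independent of $B$.
\end{lemma}

\begin{proof}
Since $m_f$ is nondecreasing, divergence of its logarithmic integral
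gives $\sum2^{-i}U_i=\infty$. It also forces
$\wh f(0)=\wh f\,'(0)=0$. With $C_0:=\|x^2f\|_1$ we therefore have
$m_f(r)\le C_0r^2/2$. Taylor's formula with step
$(2m_f(r)/C_0)^{1/2}\le r$, taken inside $[-r,r]$, gives
\[
  |\wh f\,'(\xi)|\le Cm_f(r)^{1/2}\qquad(|\xi|\le r).
\]

Let $G:=\wh f\,\wh\nu$. If $2^{-i}\le|\xi|<2^{1-i}$, then
$m_i\le C\xi^2$, and Lemma~\ref{lem:steep} yields
\[
  |G(\xi)|\le m_i^{5/6}\le1,\qquad
  |G'(\xi)|\le Cm_i^{1/3}+20B\,\frac{m_i^{5/6}}{\xi^2}
  \le CB|\xi|^{-1/3}.
\]
These bounds are trivial if $m_i=0$. For $|\xi|\ge1$ we have
$|G|\le|\wh f|$ and $|G'|\le|\wh f\,'|+20B|\wh f|$. Admissibility
gives $\wh f\in L^1\cap L^2$. It also gives $\wh f\,'\in L^2$,
because $f$ is bounded and $x^2f\in L^1$. By the Cauchy--Schwarz
inequality and Plancherel's theorem,
\[
  \|f*\nu\|_*\le C(\|G\|_1+\|G\|_2+\|G'\|_2)\le CB .
\]
Finally, $\|\omega\|_1\le1$ and $\nu((L,\infty))\le1$, so
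$\|f*W_B\|_*\le2B^{-2}(\|f*\nu\|_*+\|f\|_*)$.
\end{proof}

\subsection{Passage to unit masses}

\begin{lemma}\label{lem:quantize}
Let $h\in C_c(\R)$. For all large $B$ there are
$\lambda_B\in[1,2]$, a counting measure $\mu_B$ and a function
$E_B\in C_c(\R)$ such that
\[
  \lambda_BW_B+h-\mu_B=E_B'',\qquad
  \|E_B\|_*\longrightarrow0\quad(B\to\infty).
\]
\end{lemma}

\begin{proof}
For large $B$, the bound \eqref{eq:window} gives $|h|\le W_B/2$ and
$\int W_B\ge1$. Choose $\lambda_B\in[1,2]$ so that
$\rho:=\lambda_BW_B+h\ge W_B/2$ has integer integral. Divide $[-L,L]$
into consecutive intervals $I_k$ with $\int_{I_k}\rho=1$, and put
\[
  x_k:=\int_{I_k}x\rho(x)\,dx,\qquad\mu_B:=\sum_k\delta_{x_k}.
\]
The measure $\rho\mathbf 1_{I_k}-\delta_{x_k}$ annihilates affine
functions, and its primitive is bounded by one. It is therefore the
second derivative of a continuous function supported in $I_k$ and
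bounded by $|I_k|$. Let $E_B$ be the sum of these functions. With
$S:=\sum_k|I_k|^2$, we have $\|E_B\|_*\le S+\sqrt S$.

Fix $0<\eta<1$. For large $B$, both components of
$\{\eta\le L-|x|\le2\eta\}$ have $\rho$-mass greater than one. The
intervals $I_k$ which meet $\{L-|x|<\eta\}$ are then contained in
$\{L-|x|\le2\eta\}$, and contribute at most $8\eta^2$ to $S$. For the
others, the Cauchy--Schwarz inequality gives
$|I_k|^2\le\int_{I_k}\rho^{-1}$. Hence
\[
  S\le8\eta^2+CB^{-6}\int_\eta^\infty\frac{dt}{\min\{t^{12},t^2\}}.
\]
Let $B\to\infty$ and then $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
We may assume that $0<\|f\|_1\le1$. For $h\in C_c(\R)$,
Lemmas~\ref{lem:small} and~\ref{lem:quantize} give
\[
  \|f*\mu_B-f*h\|_*\le2\|f*W_B\|_*+\|f''\|_1\|E_B\|_*
  \longrightarrow0 .
\]
Since $f\in L^1\cap C_0$, every element of $V(f)$ is a
$\|\cdot\|_*$-limit of functions $f*h$.
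\end{proof}

For real frequencies, the argument also determines how large a
vanishing sequence of exponential sums must be near the origin.

\begin{corollary}
Let $u:(0,1]\to[0,\infty)$ be nonincreasing. There are counting
measures $\mu_n$ with
$\sup_{0<\xi\le1}e^{-u(\xi)}|\wh\mu_n(\xi)|\to0$ if and only if
$\int_0^1u=\infty$.
\end{corollary}

\begin{proof}
Necessity is Proposition~\ref{prop:lower}. For sufficiency, take
$U_i=u(2^{1-i})$ and $h=0$. On $(0,1]$ we then have
$|\wh W_B|\le4B^{-2}e^{u}$ and
$|\wh\mu_B-\lambda_B\wh W_B|\le\|E_B\|_1$.
\end{proof}

\section{The construction in higher dimensions}\label{sec:higher}

A product of one-dimensional windows has a large Fourier transform
along the coordinate hyperplanes, so we use a radial window. We also
need a rounding procedure of higher order. Write $\mathbb B_r$ for the
open ball of radius $r$ about the origin, and $\|\sigma\|$ for the
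total variation of a signed measure.

\subsection{Rounding to unit masses}

Fix an integer $k>d$, and let $D$ be the dimension of the space of
polynomials of degree less than $k$. Write $\sigma\sim\sigma'$ if two
measures agree on this space. If $f$ is a Schwartz function and
$\sigma\sim0$ is supported in a ball of radius $r$, then Taylor's
formula gives
\begin{equation}\label{eq:taylor}
  \|f*\sigma\|_*\le C_{f,k}\,r^k\|\sigma\| .
\end{equation}

The first lemma is a uniform version of the existence of averaging
sets, due to Seymour and Zaslavsky \cite{SZ84}. Let $u$ be the
uniform probability measure on $\mathbb B_1$.

\begin{lemma}\label{lem:design}
For every $R\geq1$ there is an integer $N_0$ with the following
property. If $\sigma$ is a signed measure on $\mathbb B_R$ with
$\|\sigma\|\le R$ and integer total mass, then $N_0u+\sigma\sim\mu$
for some counting measure $\mu$ on $\mathbb B_1$.
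\end{lemma}

\begin{proof}
Put $D':=D-1$, and let $P:\R^d\to\R^{D'}$ list the nonconstant
monomials of degree less than $k$. No nontrivial linear combination
of them is constant on $\mathbb B_1$. Hence $m:=\int P\,du$ is an
interior point of the convex hull $\mathcal C$ of $P(\mathbb B_1)$.
For the same reason, the first partial derivatives of $P$ at points
of $\mathbb B_1$ span $\R^{D'}$. The map
$(y_1,\dots,y_{D'})\mapsto\sum_iP(y_i)$ on $\mathbb B_1^{D'}$ is thus
a submersion at some point, and its image contains a ball, say with
center $z$ and radius $r$.

By Carath\'eodory's theorem and rounding of the weights, every point
of $N\mathcal C$ lies within a distance $C_0$ of a sum of exactly $N$
elements of $P(\mathbb B_1)$, where $C_0$ is independent of $N$. Fix
an integer $n>C_0/r$, and put
\[
  N:=N_0+\sigma(\R^d)-nD',\qquad y:=N_0m+\int P\,d\sigma-nz .
\]
As $N_0\to\infty$, we have $y/N\to m$ uniformly in $\sigma$. For
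large $N_0$, therefore, $y$ is the sum of $N$ elements of
$P(\mathbb B_1)$ and a vector $e$ with $|e|<nr$. The vector
$nz+e=n(z+e/n)$ is a sum of $nD'$ further elements. The resulting
$N+nD'$ points have the required mass and moments.
\end{proof}

The next proof rounds from fine scales to coarse ones, in the spirit
of Beck and Fiala \cite{BF81}.

\begin{proposition}\label{prop:rounding}
There is $N=N(d,k)$ with the following property. Let $0<\tau\le1$ and
$L\ge2$. Let $\rho\ge0$ be an integrable function which vanishes
outside $\mathbb B_L$, has integer integral, and satisfies
$\rho\ge N\tau^{-d}$ on $\mathbb B_{L-\tau}$. Then, for every Schwartz
function $f$, there is a counting measure $\mu$ with
\[
  \|f*\rho-f*\mu\|_*\le C_{f,k}L^d\tau^{k-d}.
\]
\end{proposition}

\begin{proof}
Partition $\R^d$ into a grid of half-open cubes of side $\tau$, and
let $\mathcal Q$ be the set of those which meet $\mathbb B_L$. Then
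$\#\mathcal Q\le C(L/\tau)^d$. For each $Q\in\mathcal Q$, choose a
ball of radius $\tau$ inside $\mathbb B_{L-\tau}$ whose center $y_Q$
is within distance $2\tau$ of $Q$. Let $u_Q$ be the uniform
probability measure on it. These balls have overlap bounded in terms
of $d$.

Put $R:=D+3^d+2\sqrt d+2$, and take $N_0$ from
Lemma~\ref{lem:design}. If $N$ is large enough, then
$\rho':=\rho-N_0\sum_Qu_Q$ is nonnegative. Its total mass is an
integer.

We first round $\rho'$ inside each $Q$. Divide $Q$ into dyadic cubes
of side $2^{-J}\tau$ and move the mass of each to its center. For
large $J$, this changes the convolution with $f$ by as little as we
wish. Set aside the integer part of every atom, leaving atoms of mass
less than one.

Now proceed through the levels $j=J-1,\dots,0$. Inductively, a cube of
side $2^{-j}\tau$ contains at most $2^dD$ remaining atoms, each of
mass less than one. By Carath\'eodory's theorem for cones, their sum
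is equivalent under $\sim$ to a positive measure on at most $D$ of
them. Make this replacement, and again set aside the integer parts.
By \eqref{eq:taylor}, the replacements inside $Q$ cause a total error
of at most
\[
  C\sum_{j\ge0}2^{jd}(2^{-j}\tau)^k\le C\tau^k .
\]
What remains in $Q$ is a positive measure $\sigma_Q$ of mass at most
$D$. Mass has been preserved, so $\sum_Q\|\sigma_Q\|$ is an integer.

Join two cubes of $\mathcal Q$ if their closures meet, and choose a
rooted spanning tree of this connected graph. Let
$\theta_Q\in[0,1)$ be the fractional part of the total remaining mass
in $Q$ and its descendants. It vanishes at the root. With $x_Q$ the
center of $Q$, put
\[
  \sigma_Q':=\sigma_Q-\theta_Q\delta_{x_Q}
  +\sum_{Q'\text{ child of }Q}\theta_{Q'}\delta_{x_{Q'}} .
\]
Then $\sum_Q\sigma_Q'=\sum_Q\sigma_Q$. Each $\sigma_Q'$ has integer
mass and total variation at most $R$, and is supported in
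$y_Q+\mathbb B_{R\tau}$.

By Lemma~\ref{lem:design}, translated and rescaled, we can replace
$N_0u_Q+\sigma_Q'$ by an equivalent counting measure. The error is at
most $C\tau^k$ by \eqref{eq:taylor}. Add the integer masses which
were set aside, and sum over $Q$.
\end{proof}

\subsection{The radial window}

We use the Kaiser--Bessel window \cite{Lew90}. For
$\varepsilon,L>0$, it is
\[
  G(x):=\mathbf 1_{\mathbb B_L}(x)\sum_{j\ge0}\frac1{(j!)^2}
  \Bigl(\frac{\varepsilon^2(L^2-|x|^2)}4\Bigr)^j .
\]
The classical formula
\[
  \int_{\mathbb B_L}\frac{(L^2-|x|^2)^j}{j!}
  e^{-i\langle x,\xi\rangle}\,dx
  =\pi^{d/2}L^{d+2j}\sum_{l\ge0}
  \frac{(-L^2|\xi|^2/4)^l}{l!\,\Gamma(j+l+d/2+1)}
\]
and the binomial theorem give
\[
  \wh G(\xi)=\pi^{d/2}L^d\sum_{n\ge0}
  \frac{(L^2(\varepsilon^2-|\xi|^2)/4)^n}{n!\,\Gamma(n+d/2+1)}
  =\int_{\mathbb B_L}
  \cos\bigl(x_1\sqrt{|\xi|^2-\varepsilon^2}\bigr)\,dx .
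\]
Consequently,
\begin{equation}\label{eq:kaiser}
  |\wh G(\xi)|\le CL^d\quad(|\xi|\ge\varepsilon),\qquad
  \|\wh G\|_\infty=\|G\|_1\le CL^de^{\varepsilon L}.
\end{equation}

\subsection{The moment criterion}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Clearly (2) implies (3). If some moment of $f$ is nonzero, then
$\wh f(r\theta)=r^lP(\theta)+O(|r|^{l+1})$ for a nonzero homogeneous
polynomial $P$. Corollary~\ref{cor:lines} then shows that (3) fails.
Thus (3) implies (1).

Assume~(1). Decreasing $a$ if necessary, we may suppose that $a<1$.
Put $b:=a/(1-a)$. Taylor's formula and \eqref{eq:decay} give, for
every $n\ge1$,
\[
  |\wh f(\xi)|\le\frac{|\xi|^n}{n!}\int|x|^n|f(x)|\,dx
  \le\bigl(C|\xi|n^{1/b}\bigr)^n .
\]
Choosing $n=\lfloor(eC|\xi|)^{-b}\rfloor$ for small $\xi$, we obtain
\begin{equation}\label{eq:flat}
  |\wh f(\xi)|\le C\exp(-c|\xi|^{-b}).
\end{equation}
If $d=1$, then $b\ge1$, and (2) follows from
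Theorem~\ref{thm:main}(1).

Let $d\ge2$. Choose $1/2<\gamma<a$, and for large $L$ put
\[
  \varepsilon:=L^{\gamma-1},\qquad\tau:=L^{1/2-\gamma},\qquad
  W:=L^{-2d-1}G .
\]
Then $\varepsilon L=L^\gamma$, whereas $\varepsilon^{-b}\ge L^a$.
Hence \eqref{eq:kaiser} and \eqref{eq:flat} give
\[
  \|f*G\|_\infty\le\|\wh f\,\wh G\|_1\le CL^d .
\]
Using this bound on $\mathbb B_{2L}$ and \eqref{eq:decay} outside it,
we get
\[
  \|f*G\|_1\le CL^{2d}+\|G\|_1\int_{|x|\ge L}|f(x)|\,dx\le CL^{2d}.
\]
Thus $\|f*W\|_*\le C/L$.

On $\mathbb B_{L-\tau}$ we have
$\varepsilon^2(L^2-|x|^2)\ge\varepsilon^2L\tau=L^{\gamma-1/2}$. The
series defining $G$ shows that the infimum of $W$ on this ball grows
faster than every power of $L$.

Fix $k>d$ so large that $L^d\tau^{k-d}\to0$, and let
$h\in C_c(\R^d)$. For large $L$ there is $\lambda\in[1,2]$ such that
$\rho:=\lambda W+h$ satisfies the assumptions of
Proposition~\ref{prop:rounding}. The resulting counting measure
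satisfies
\[
  \|f*\mu-f*h\|_*\le C/L+CL^d\tau^{k-d}\longrightarrow0 .
\]
The functions $f*h$ approximate every element of $V(f)$, so (2)
holds. The last assertion of the theorem now follows from Wiener's
theorem.
\end{proof}

\section{Examples and sharpness}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{cor:examples}]
Let $g_a$ be the one-sided stable density, defined by
\[
  \exp(-s^a)=\int_0^\infty e^{-s\xi}g_a(\xi)\,d\xi
  \qquad(\Re s\ge0).
\]
It is continuous and positive on $(0,\infty)$, and
$\log g_a(\xi)\sim-c_a\xi^{-a/(1-a)}$ as $\xi\downarrow0$, with
$c_a>0$ \cite[Chapter~2]{Zol86}. The function $f_a$ is Schwartz, and
\[
  |f_a(x)|\le\exp(-\cos(\pi a/2)|x|^a),\qquad
  \wh f_a(\xi)=\pi e^{-|\xi|}g_a(|\xi|).
\]
Thus $\wh f_a$ vanishes only at the origin, where it has a zero of
infinite order. In particular, $V(f_a)$ is dense in $X$. Since
$a/(1-a)\ge1$ exactly when $a\ge1/2$, the two parts of
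Theorem~\ref{thm:main} prove~(1).

For $a<1/2$, the function $f_a(x_1)\exp(-x_2^2-\dots-x_d^2)$
satisfies \eqref{eq:decay}, and all its moments vanish. It also
satisfies the assumption of Corollary~\ref{cor:lines} for every
direction with $\theta_1\ne0$. This proves~(2).

For the function in~(3), Cauchy's estimates on discs of radius
$c|\xi|$ give, for $n\geq1$,
\[
  |\partial_j^n\wh f(\xi)|
  \le n!\,(c|\xi|)^{-n}e^{-c|\xi|^2-c|\xi|^{-2}}
  \le C^nn^{3n/2}e^{-c|\xi|^2}.
\]
Hence $|x_j|^n|f(x)|\le C^nn^{3n/2}$, and optimizing in $n$ gives
\eqref{eq:decay} with $a=2/3$. All moments of $f$ vanish, and the
zero set of $\wh f$ is $\{0\}$. Theorem~\ref{thm:moments} and
Wiener's theorem prove~(3).
\end{proof}

\begin{question}[The endpoint in higher dimensions]
Does Theorem~\ref{thm:moments} hold for $a=1/2$ when $d\ge2$?
\end{question}

\end{document}
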